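\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Wsp}{W^{s,p}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Random fractional obstacles without convexity]
{Homogenization of random fractional obstacle problems without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study fractional energies of order $s$ and growth $p$ for vector-valued maps
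subject to arbitrary pointwise constraints and potentials. If $sp<1$, every
stationary and asymptotically independent sequence of such obstacles which does
not concentrate energy at points homogenizes, up to subsequences, to a
deterministic term of order zero. No assumption is made on size, shape,
separation or convexity. For independent cells and bounded maps in dimension
$n\geq2$ we prove an algebraic error estimate, uniform over all obstacles.

The threshold is sharp. If $1\leq sp<n$ homogenization persists for convex
obstacles, whereas non-convex periodic ones can produce any quasiconvex
gradient energy of growth $p$.
\end{abstract}

\maketitle

\section{Introduction}

Marchenko and Khruslov \cite{MK}, Rauch and Taylor \cite{RT} and Cioranescu and
Murat \cite{CiMu} discovered that many small obstacles act on an elliptic
problem as a single term of order zero. For local energies this fact needs no
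geometric hypothesis. The $\Gamma$-limits of arbitrary scalar obstacle problems
were described by De Giorgi, Dal Maso and Longo \cite{DDL} and by Dal Maso
\cite{DM1}, and convex constraints on vector-valued maps were treated in
\cite{DDV}. This theory relies on order or on convexity.

Random obstacles for the fractional Laplacian were first considered by
Caffarelli and Mellet \cite{CM}. Our starting point is the paper \cite{F1} by
Focardi, who proved their theorem by $\Gamma$-convergence and identified the
limit coefficient with the mean capacity of an obstacle. He later gave an
intrinsic non-local proof \cite{F2}. He also studied vector-valued constraints
$u\in K$ on well separated small sets \cite{F3}, which occur in phase field
models (cf.\ \cite{GM}). Separation was removed for local energies in
\cite{GHV}, \cite{SZZ}, and recently for scalar fractional ones by Deangelis,
Focardi and Zeppieri \cite{DFZ}. All these works deal with dilute obstacles,
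and obtain the limit by adding up their capacities.

Here we ask which random obstacles homogenize at all. The model functional is
\begin{equation}\label{model}
\int_U\int_U\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy
+\int_UW_j(x,\tilde u(x))\,d\mu_j(x),\qquad u:U\subset\R^n\to\R^d,
\end{equation}
where $W_j$ is any random Borel function with values in $[0,+\infty]$ and
$\mu_j$ is a random measure. Besides thin obstacles and perforations,
\eqref{model} includes maps into randomly varying targets, fractional
Allen--Cahn energies with random wells, and fractional perimeters with
obstacles ($p=1$, $u\in\{0,1\}$). The obstacles may fill the whole space and
involve any number of scales. We prove the following.
\begin{itemize}
\item If $sp<1$, then stationarity, asymptotic independence and a necessary
non-concentration condition suffice. Along a subsequence the second term in
\eqref{model} is almost surely replaced by $\int_Ug(u)\,dx$, with $g$
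deterministic (Theorem~\ref{main}). The same holds for all $sp<n$ if
$W_j(x,\cdot)$ has convex sublevel sets. The energy density may be non-convex
and non-homogeneous; the latter case was singled out as difficult in
\cite[Section 6]{F1}.
\item If $sp<1$, $n\geq2$, the maps are bounded, and the obstacles are
independent in cells of side $\e$, then the homogenization error is at most
$c\,\e^\alpha$ with overwhelming probability. The exponent depends only on
$n,s,p$ (Theorem~\ref{rate}).
\item If $sp\geq1$, convexity cannot be dropped. Periodic obstacles can generate
gradient energies, and for $d\geq2$ general obstacles generate every
non-negative lower semicontinuous functional (Theorem~\ref{sharp}).
\end{itemize}
Algebraic rates for random integral functionals are usually derived from uniform
convexity, as by Armstrong and Smart \cite{AS}, or from a smallness condition,
as in \cite{NSV}. Theorem~\ref{rate} uses neither.

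This generality has a price. The density $g$ is given by a cell formula rather
than in closed form, and ergodicity, which is enough in \cite{F1} and
\cite{DFZ}, has to be strengthened (see Remark~\ref{hyp}). We do not claim that
our exponent $\alpha$ is optimal.

We use three tools. The first is a joining lemma based on De Giorgi's averaging
method, like those in \cite{AB} and \cite{F1}. If $sp<1$ jumps have finite
energy, so competitors can be joined with no interpolation, hence without
violating any constraint. (This threshold is familiar from non-local phase
transitions, see \cite{SV}.) The second is a law of large numbers which holds
uniformly on a ball of $\Wsp$ and requires no moments. It is needed because a
minimizer of a non-convex problem may select, in each region, the values at
which the obstacles happen to be cheap. The third gives the rate. Averaging at
one scale and coarsening at a larger one costs energy near these two scales, but
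saves all the energy in between. A variant of Widman's hole-filling \cite{W}
then finds two scales for which the saving pays the cost. As in \cite{DMM},
\cite{Ba} and \cite{BFM}, functionals are handled through their local minimum
values.

Section~\ref{statements} contains the hypotheses and the statements, and
Section~\ref{prelim} some preliminaries. The law of large numbers is the subject
of Section~\ref{sec-lln}. Homogenization is proved in Section~\ref{proofs} and
the error estimate in Section~\ref{sec-rate}. The counterexamples are built in
Section~\ref{counter}.

\section{Statement of the Main Results}\label{statements}

\subsection{Basic Notations}
We fix $n,d\geq1$, $s\in(0,1)$, $p\in[1,+\infty)$, and set $\sigma:=sp$.
Functions in $L^p$ and $\Wsp$ take values in $\R^d$. Cubes are open, with sides
parallel to the axes; $Q_r(x)$ has centre $x$ and side $r$, and $Q_r:=Q_r(0)$.
We write $|A|$ for the Lebesgue measure and $u_A$ for the mean of $u$ on $A$.
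The letter $c$ stands for constants which may vary from line to line. Put
\[
Du(x,y):=\frac{u(x)-u(y)}{|x-y|^s},\qquad d\nu:=\frac{dx\,dy}{|x-y|^n},\qquad
[u]_A^p:=\int_{A\times A}|Du|^p\,d\nu .
\]
Our energy is $E(u,A):=\int_{A\times A}f(x-y,Du)\,d\nu$, where $f$ is a Borel
function such that
\begin{equation}\label{growth}
\lambda^{-1}|\xi|^p\leq f(h,\xi)\leq\lambda|\xi|^p,\qquad
|f(h,\xi)-f(h,\zeta)|\leq\lambda(|\xi|+|\zeta|)^{p-1}|\xi-\zeta|
\end{equation}
for some $\lambda\geq1$. The first argument of $f$ will be omitted.

\subsection{$\Gamma$-convergence}
Functionals $\FF_j$ on a metric space $\Gamma$-converge to $\FF$ if
$\liminf_j\FF_j(u_j)\geq\FF(u)$ whenever $u_j\to u$, and each $u$ is the limit
of a sequence with $\limsup_j\FF_j(u_j)\leq\FF(u)$. We use three facts from
\cite[Chapters 6--8]{DM}. The upper $\Gamma$-limit is lower semicontinuous. On a
separable space every sequence has a $\Gamma$-convergent subsequence. If $\Psi$
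is continuous and the $\FF_j+\Psi$ are equi-coercive, then
$\inf(\FF_j+\Psi)\to\min(\FF+\Psi)$, and cluster points of almost minimizers are
minimizers.

\subsection{Assumptions and Statement of the Main Results}
A Borel measure $\mu$ on $\R^n$, not necessarily sigma-finite, is \emph{diffuse}
if for every open $A$ and $u\in\Wsp(A)$, $\mu$-a.e.\ $x\in A$ is a Lebesgue
point of $u$. The Lebesgue value is denoted by $\tilde u(x)$. An \emph{obstacle}
is a finite sum of functionals of the form
\begin{equation}\label{obstacle}
G(u,A)=\int_AW(x,\tilde u(x))\,d\mu(x),
\end{equation}
with $\mu$ diffuse and $W:\R^n\times\R^d\to[0,+\infty]$ Borel. For instance, let
$p>1$ and let $\mu$ be $0$ on sets of zero $(s,p)$-capacity and $+\infty$ on the
others (see \cite{AH}). Then \eqref{obstacle} can express any constraint
$\tilde u(x)\in K(x)$ quasi everywhere, provided $K$ has Borel graph.

An obstacle is \emph{admissible} if $\sigma<1$, or if in each summand the
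sublevel sets of $W(x,\cdot)$ are convex for all $x$. Thus \emph{for $\sigma<1$
every obstacle is admissible}. For $z\in\R^d$, a cube $Q$ and $\kappa>0$, the
\emph{cell energy} of $G$ is
\[
m_G(z,Q,\kappa):=\inf_{v\in\Wsp(Q)}
\Big\{E(v,Q)+\kappa\int_Q|v-z|^p\,dx+G(v,Q)\Big\}.
\]
Given a sequence of obstacles $(G_j)$ we write $m_j:=m_{G_j}$ and
\[
\FF_j(u,U):=E(u,U)+G_j(u,U).
\]
This functional, and all the limit functionals below, are $+\infty$ on
$L^p(U)\setminus\Wsp(U)$.

Let now $G_j$ be admissible obstacles depending on a point $\omega$ of a
probability space $(\Omega,\mathscr P,\PP)$. The infima of random functionals
that we consider are always assumed to be measurable. Our hypotheses are the
following.
\begin{itemize}
\item[\bf(Hp 1).] \emph{Stationarity:} There are positive $\e_j\to0$ such that
the law of $m_j(z,Q+x,\kappa)$ does not depend on $x\in\e_j\Z^n$.
\item[\bf(Hp 2).] \emph{Asymptotic Independence:} Let $\mathscr P_j(K)$ be the
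sigma-algebra generated by the variables $m_j(z,Q,\kappa)$ with $Q\subset K$. If
$K$ and $K'$ are disjoint compact sets, then
\[
\lim_j\ \sup\big\{|\PP(A\cap B)-\PP(A)\PP(B)|:
A\in\mathscr P_j(K),\ B\in\mathscr P_j(K')\big\}=0 .
\]
\item[\bf(Hp 3).] \emph{No Energy at Points:} For every $\tau>0$,
\[
\lim_{r\to0}\ r^{-n}\limsup_j\PP\big(m_j(0,Q_r,r^{-\sigma})>\tau\big)=0 .
\]
\end{itemize}

\begin{theorem}\label{main}
Let $\sigma<n$ and let $(G_j)$ be random admissible obstacles satisfying
(Hp 1)--(Hp 3). There are a subsequence, a deterministic lower semicontinuous
function $g:\R^d\to[0,+\infty]$ and a set $\Omega'$ of full probability with the
following property. For every $\omega\in\Omega'$ and every bounded Lipschitz
open set $U$, the functionals $\FF_j(\cdot,U)$ $\Gamma$-converge in $L^p(U)$ to
\begin{equation}\label{limit}
\FF(u,U)=E(u,U)+\int_Ug(u)\,dx .
\end{equation}
Moreover, on $\Omega'$,
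\begin{equation}\label{formula}
g(z)=\sup_{\kappa>0}\ \lim_jm_j(z,Q_1,\kappa).
\end{equation}
\end{theorem}

By \eqref{formula}, $g$ does not depend on the subsequence if the medians of the
variables $m_j(z,Q_1,\kappa)$ converge. A macroscopic obstacle function $\psi$,
as in \cite{CM} and \cite{F1}, can be included.

\begin{corollary}\label{minima}
Let $\omega\in\Omega'$, $\psi\in\Wsp(U)$ and $\phi\in L^p(U)$. Along the same
subsequence, the infima of $E(u,U)+G_j(u-\psi,U)+\int_U|u-\phi|^p$ converge to
the minimum of $E(u,U)+\int_U(g(u-\psi)+|u-\phi|^p)$. If the latter is finite,
almost minimizers converge in $L^p(U)$, up to subsequences, to minimizers.
\end{corollary}

\begin{remark}\label{hyp}
(Hp 2) holds if the range of dependence of $G_j$ tends to $0$. Ergodicity of each
$G_j$ cannot replace it, since $G_j$ might be one random potential which does not
depend on $j$. (Hp 3) holds if $G_j(z_0,\cdot)=0$ for a fixed constant $z_0$,
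because then $m_j(0,Q_r,r^{-\sigma})\leq|z_0|^pr^{n-\sigma}$. It is also
necessary, along the subsequence, for the conclusion to hold with
$g\not\equiv+\infty$. Indeed, in that case $m_j(0,Q_r,r^{-\sigma})$ converges
almost surely to a number which is $O(r^{n-\sigma})$.
\end{remark}

For the error estimate let $U=(0,1)^n$, $\e=2^{-J}$ with $J\in\N$, and consider
the cells $q_i:=\e(i+U)$, $i\in\Z^n$. We assume the following on a random
obstacle $G$.
\begin{itemize}
\item[\bf(Hp 4).] \emph{Independent Cells:}
$G(v,q_i)=G_0(v(\cdot+\e i),q_0;\omega_i)$, where the $\omega_i$ are independent
and identically distributed. For every realization, $G(v,q_i)=+\infty$ unless
$|v|\leq1$ a.e.\ in $q_i$, and
$\inf_v\big([v]_{q_i}^p+G(v,q_i)\big)\leq M\e^{n-\sigma}$.
\end{itemize}
The dependence of $G_0$ on $\e$ is arbitrary. The last bound holds for potentials
of size $\e^{-\sigma}$. It also holds for any constraint which in each cell is
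satisfied by a constant, possibly varying from cell to cell.

\begin{theorem}\label{rate}
Let $\sigma<1$ and $2\sigma<n$ (the latter is automatic if $n\geq2$). There are
$\alpha=\alpha(n,s,p)>0$ and $c=c(n,d,s,p,M)$ with the following property. If
$G$ satisfies (Hp 4), let $g_\e$ be the deterministic function defined in
\eqref{geps}, and set
\[
\FF_\e(v):=[v]_U^p+G(v,U),\qquad
\FF_\e^{\hom}(u):=[u]_U^p+\int_Ug_\e(u)\,dx .
\]
Then, with probability at least $1-c\exp(-\e^{-\alpha})$, for every $v$ there is
$u$ such that
\begin{equation}\label{error}
\FF_\e^{\hom}(u)+\e^{-\alpha}\int_U|u-v|^p\,dx
\leq(1+c\e^\alpha)\FF_\e(v)+c\e^\alpha ,
\end{equation}
and the same holds with the roles of $\FF_\e$ and $\FF_\e^{\hom}$ exchanged.
\end{theorem}

Since $t\leq\e^{-\alpha}t^p+\e^{\alpha/p}$ for $t\geq0$, on the same event every
$1$-Lipschitz functional $\Psi\geq0$ on $L^p(U)$ satisfies
\[
\big|\inf(\FF_\e+\Psi)-\inf(\FF_\e^{\hom}+\Psi)\big|
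\leq c\,\e^{\alpha/p}\big(1+\inf(\FF_\e^{\hom}+\Psi)\big).
\]
For $\sigma\geq1$ non-convex obstacles behave in a completely different way.

\begin{theorem}\label{sharp}
Let $\sigma\geq1$ and let $U$ be a bounded connected Lipschitz open set.
\begin{itemize}
\item[(i)] Let $h:\R^{d\times n}\to[0,+\infty)$ be continuous and quasiconvex,
with $|A|^p-c\leq h(A)\leq c(1+|A|^p)$. There are deterministic
$j^{-1}\Z^n$-periodic obstacles satisfying (Hp 1)--(Hp 3) whose $\Gamma$-limit
is $E(u,U)+\int_Uh(\nabla u)\,dx$ on $W^{1,p}(U)$, and $+\infty$ elsewhere.
\item[(ii)] If $d\geq2$, then for every lower semicontinuous
$\Phi:L^p(U)\to[0,+\infty]$ there are obstacles for which $\FF_j(\cdot,U)$
$\Gamma$-converges to $E(\cdot,U)+\Phi$.
\end{itemize}
\end{theorem}

Deterministic sequences of admissible obstacles, with no stationarity at all, are
described in Theorem~\ref{determ}.

\section{Fractional Energies and Cell Energies}\label{prelim}

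\subsection{Generalities}
If $U$ is bounded and Lipschitz, $\Wsp(U)$ embeds compactly in $L^p(U)$, and its
elements extend to $\Wsp(\R^n)$. On a cube $Q$ of side $r$,
\begin{equation}\label{poincare}
\int_Q|u-u_Q|^p\,dx\leq\fint_Q\int_Q|u(x)-u(y)|^p\,dx\,dy\leq c\,r^\sigma[u]_Q^p .
\end{equation}
We denote by $o_u(r)$ the integral of $|Du|^p\,d\nu$ over the pairs in the domain
of $u$ with $|x-y|\leq\sqrt n\,r$. It tends to $0$ with $r$, and it bounds
$\sum[u]_Q^p$ for any disjoint family of cubes of side $r$ in that domain. By
\eqref{growth} and Young's inequality, for every $\delta>0$,
\begin{equation}\label{young}
|f(\xi+\zeta)-f(\xi)|\leq\delta f(\xi)+c_\delta|\zeta|^p .
\end{equation}
The next result is the Brezis--Lieb lemma \cite{BL} in our setting.

\begin{lemma}\label{split}
If $u\in\Wsp(U)$, $w_j\to0$ in $L^p(U)$ and $\sup_j[w_j]_U<+\infty$, then
$E(u+w_j,U)-E(w_j,U)\to E(u,U)$.
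\end{lemma}
\begin{proof}
We may assume that $w_j\to0$ a.e. Then the functions
\[
\big(|f(Du+Dw_j)-f(Dw_j)-f(Du)|-\delta f(Dw_j)\big)\vee0
\]
tend to $0$ $\nu$-a.e., and by \eqref{young} they are bounded by
$(c_\delta+\lambda)|Du|^p$. Use dominated convergence and let $\delta\to0$.
\end{proof}

\subsection{Limits of cell energies}
A cell energy $m=m_G$ is non-decreasing in $Q$ and in $\kappa$. By its definition
and Minkowski's inequality,
\begin{equation}\label{lip}
\begin{gathered}
m(z,Q,\Lambda\kappa)\leq\Lambda\,m(z,Q,\kappa)\quad\text{for }\Lambda\geq1,\\
m(z,Q,\kappa)^{1/p}\leq m(z',Q,\kappa)^{1/p}+(\kappa|Q|)^{1/p}|z-z'| .
\end{gathered}
\end{equation}
Restrict $z$, $\kappa$ and the vertices of $Q$ to be rational. Then $m_G$ is a
point of a countable power of $[0,+\infty]$, which is compact and metrizable. Let
$\mathscr C$ be the closure of $\{m_G:G\text{ admissible}\}$ in this space. By
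\eqref{lip}, each $m\in\mathscr C$ extends to all real $z$ and $\kappa$, and
$m\mapsto m(z,Q,\kappa)$ is continuous on $\mathscr C$ for every rational $Q$.

For $m\in\mathscr C$ and an arbitrary cube $Q$ we set
\[
\gamma(z,Q,\kappa):=\sup\{m(z,Q',\kappa):Q'\text{ rational},\ Q'\subset\subset Q\}.
\]
The function $\gamma$ is non-decreasing in $Q$ and $\kappa$, satisfies
\eqref{lip}, and is lower semicontinuous in the centre of $Q$. If $m_j\to m$ in
$\mathscr C$, monotonicity gives, for all cubes $P\subset\subset Q$,
\begin{equation}\label{sandwich}
\limsup_jm_j(z,P,\kappa)\leq\gamma(z,Q,\kappa)\leq\liminf_jm_j(z,Q,\kappa).
\end{equation}

\section{A Uniform Law of Large Numbers}\label{sec-lln}

Let $R=(0,1)^n$, and let $\mathscr D_k$ be its partition into $N=2^{kn}$ dyadic
cubes of side $r=2^{-k}$. We use the entropy bound of Birman and Solomyak
\cite{BS} (see also \cite[Chapter 3]{ET}): for every $\epsilon>0$, the unit ball
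of $\Wsp(R)$ has an $\epsilon$-net in $L^p(R)$ with at most
$\exp(c\,\epsilon^{-n/s})$ elements.

\begin{theorem}\label{lln}
Let $\sigma<n$, $L,A\geq1$ and $\delta\in(0,1)$. There are $\rho,c>0$ such that
the following holds for all $k\in\N$ and $\tau\in(0,1)$. Let
$Y_Q:\R^d\to[0,+\infty]$, $Q\in\mathscr D_k$, be independent random functions with
\[
Y_Q(z)^{1/p}\leq Y_Q(z')^{1/p}+Lr^{-s}|z-z'|,
\]
and set $a_Q(z):=\EE[Y_Q(z)\wedge\tau N]$. Then, outside an event of probability
at most $c\sqrt\tau$, every $u$ with $\|u\|_{\Wsp(R)}\leq\rho$ satisfies
\[
\frac1N\sum_QY_Q(u_Q)\geq\frac1N\sum_Q\big(a_Q(u_Q)\wedge A\big)-\delta-c\sqrt\tau .
\]
\end{theorem}

\begin{proof}
Let $\vartheta\in(0,\delta/2)$ be fixed later in terms of $A$ and $\delta$, and
put $\theta:=1+\vartheta$. Constants $c$ may depend on $L,A,\vartheta$, but not on
$k$, $\tau$ or $\rho\in(0,1)$. We work with the \emph{levels}
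$t=\vartheta\theta^l\leq\tau N$, $l=0,1,\dots$ If there are none, then
$a_Q\leq\delta$ and there is nothing to prove.

\emph{Step 1: Blocks and nets.} For a level $t$ let
$\alpha_t:=(\theta^{1/p}-1)t^{1/p}r^s/L$. If $|z-z'|\leq\alpha_t$, then
\begin{equation}\label{levels}
Y_Q(z)>\theta^2t\ \Rightarrow\ Y_Q(z')>\theta t,\qquad
Y_Q(z)>\theta t\ \Rightarrow\ Y_Q(z')>t .
\end{equation}
Let $B_t$ be the largest power of $2^n$ not exceeding $1\vee(\vartheta t/A)$, so
that $t/c\leq B_t\leq N$. A \emph{block} is a dyadic cube $P$ made of $B_t$ cubes
of $\mathscr D_k$. Since $\sigma<n$ we can fix $\beta\in(s/n,1/p)$. Let
$\mathscr N_t$ be a $\sqrt\rho\,r^st^\beta$-net in $L^p(R)$ for the ball of radius
$\rho$ of $\Wsp(R)$, with
\[
\log\#\mathscr N_t\leq c\,\rho^{n/2s}Nt^{-\beta n/s}.
\]
For $v\in\mathscr N_t$ let $S_v$ be the number of blocks $P$ containing a cube $Q$
with $Y_Q(v_P)>\theta t$. It is a sum of independent Bernoulli variables, so
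$\EE e^{-\vartheta S_v}\leq e^{-\vartheta(1-\vartheta)\EE S_v}$. By Markov's
inequality,
\begin{equation}\label{chernoff}
S_v\geq(1-\vartheta)\EE S_v-\Delta_t,\qquad
\Delta_t:=\vartheta^{-1}\big(\log\#\mathscr N_t+\sqrt{N/t}\,\big),
\end{equation}
for all levels $t$ and all $v\in\mathscr N_t$, outside an event of probability at
most $\sum_te^{-\sqrt{N/t}}\leq\sum_t\sqrt{t/N}\leq c\sqrt\tau$. From now on we
assume \eqref{chernoff}.

\emph{Step 2: One level.} Fix $u$ in the ball and a level $t$, and let $v$ be a
point of $\mathscr N_t$ nearest to $u$. Call a block $P$ \emph{bad} if
$|u_Q-v_P|>\alpha_t$ for some $Q\subset P$, and let $b_t$ be the number of bad
blocks. For $t'>0$ put
\[
\pi_Q(t'):=\PP(Y_Q(z)>t')\big|_{z=u_Q}\wedge\frac A{t'} .
\]
For each block, either $B_t=1$ or $\sum_{Q\subset P}\pi_Q(\theta^2t)\leq\vartheta$.
In both cases this sum is at most $1$. By \eqref{levels}, a block which is not bad
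contributes to $\EE S_v$ at least
\[
1-\prod_{Q\subset P}\big(1-\pi_Q(\theta^2t)\big)
\geq(1-\vartheta)\sum_{Q\subset P}\pi_Q(\theta^2t).
\]
If such a block is counted in $S_v$, it contains a cube with $Y_Q(u_Q)>t$. Hence
\begin{equation}\label{onelevel}
\#\{Q:Y_Q(u_Q)>t\}\geq S_v-b_t
\geq(1-\vartheta)^2\sum_Q\pi_Q(\theta^2t)-2b_t-\Delta_t .
\end{equation}

\emph{Step 3: The errors are summable.} We claim that
\begin{equation}\label{summable}
\frac1N\sum_tt\,(b_t+\Delta_t)\leq c\big(\rho^{n/2s}+\rho^{p/2}+\sqrt\tau\big).
\end{equation}
For $\Delta_t$ this follows from $\beta n/s>1$. A bad block satisfies either
$|u_P-v_P|>\alpha_t/2$, or $|u_Q-u_P|>\alpha_t/2$ for some $Q\subset P$. In the
first case $\int_P|u-v|^p\geq t^2r^\sigma/(cN)$. So there are at most
$cN\rho^{p/2}t^{\beta p-2}$ such blocks, and as $\beta p<1$ they contribute at
most $c\rho^{p/2}$ to \eqref{summable}.

For the second case, given a dyadic cube $S$ of side $\ell$ put
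$e(S):=\ell^{-n-\sigma}\int_S\int_S|u(x)-u(y)|^p\,dx\,dy$. Summing a geometric
series gives $\sum_Se(S)\leq c[u]_R^p$. If $S'$ is a child of $S$, then
$|u_{S'}-u_S|^p\leq2^n\ell^{\sigma-n}e(S)$. Since $\sigma<n$, telescoping from $Q$
to $P$ yields
\[
|u_Q-u_P|^p\leq c\,r^{\sigma-n}\max_{Q\subset S\subset P}e(S).
\]
Thus $P$ contains a dyadic cube $S$ with $e(S)\geq t/(cN)$. Blocks of one level
are disjoint, so the contribution to \eqref{summable} is at most
\[
\sum_S\ \sum_{t\leq cNe(S)}\frac tN\leq c\sum_Se(S)\leq c\rho^p .
\]

\emph{Step 4: Summation over the levels.} Every $y\in[0,+\infty]$ satisfies
$y\geq\sum_{t<y}(1-\theta^{-1})t$. As $\pi_Q$ is non-increasing and at most $1$,
\[
\sum_t(1-\theta^{-1})t\,\pi_Q(\theta^2t)
\geq\theta^{-3}\sum_t\int_{\theta^2t}^{\theta^3t}\pi_Q
\geq\theta^{-3}\int_0^{\tau N}\pi_Q-\vartheta .
\]
The last integral is at least $a_Q(u_Q)\wedge A$. Indeed, it equals $a_Q(u_Q)$
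unless $\pi_Q(t')=A/t'$ for some $t'<\tau N$, and in that case it is at least
$t'\pi_Q(t')=A$. We multiply \eqref{onelevel} by $(1-\theta^{-1})t/N$ and sum over
the levels, obtaining
\[
\frac1N\sum_QY_Q(u_Q)\geq\frac{(1-\vartheta)^2}{\theta^3N}
\sum_Q\big(a_Q(u_Q)\wedge A\big)-\vartheta
-c\big(\rho^{n/2s}+\rho^{p/2}+\sqrt\tau\big).
\]
It remains to choose first $\vartheta$ and then $\rho$ small.
\end{proof}

\section{Proof of the Main Result}\label{proofs}

We start with the joining lemma. Given $\eta\in(0,1)$, $r>0$, $x_0\in\R^n$ and a
bounded open set $U$, we use the notation
\begin{equation}\label{grid}
\begin{gathered}
h:=\frac r{1+2\eta},\qquad x_i:=x_0+hi,\qquad
P^i:=Q_{(1+\eta)h}(x_i),\qquad Q^i:=Q_r(x_i),\\
\mathcal I:=\{i\in\Z^n:Q^i\cap U\neq\emptyset\}.
\end{gathered}
\end{equation}
Note that $P^i\subset\subset Q^i$ and that the cubes $Q^i$ have bounded overlap.

\begin{lemma}\label{joining}
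For every $\eta\in(0,1)$ there are $\Lambda_\eta\in\N$ and $c_\eta$ such that for
every admissible $G$, every $u\in\Wsp_{\rm loc}(\R^n)$ and all $z_i\in\R^d$,
\begin{multline*}
\inf_{w\in\Wsp(U)}\Big\{E(w,U)+r^{-\sigma}\int_U|w|^p+G(u+w,U)\Big\}\\
\leq(1+\eta)^2\sum_{i\in\mathcal I}m_G(z_i,P^i,\Lambda_\eta r^{-\sigma})
+c_\eta\sum_{i\in\mathcal I}\Big([u]_{Q^i}^p+r^{-\sigma}\int_{Q^i}|u-z_i|^p\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Take any $v_i\in\Wsp(P^i)$, and put $w_i:=v_i-u$ and
$B:=r^{-\sigma}\sum_i\int_{P^i}|w_i|^p$. It suffices to find $w$ such that
\begin{gather}
E(w,U)+r^{-\sigma}\int_U|w|^p\leq(1+\eta)\sum_iE(w_i,P^i)+c_\eta B,\label{join1}\\
G(u+w,U)\leq\sum_iG(v_i,P^i).\label{join2}
\end{gather}
Indeed, $E(w_i,P^i)\leq(1+\eta)E(v_i,P^i)+c_\eta[u]^p_{Q^i}$ by \eqref{young}, and
$|w_i|^p\leq2^p(|v_i-z_i|^p+|u-z_i|^p)$.

Let $\ell:=\eta h/4$. For $t\in Q_\ell$ consider the tiles $Q_h(x_i+t)$, and let
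$\Sigma_t$ be the union of their boundaries. If $\sigma<1$, let $\varphi_i$ be the
characteristic function of the $i$-th tile, and put $\theta:=0$. If $\sigma\geq1$,
let $\varphi_i$ be its mollification at radius $\theta\ell$, where
$\theta\in(0,1/2)$ is such that $(1+\eta/3)(1+2n\lambda^2\theta)\leq1+\eta$. In
both cases $\sum_{i\in\mathcal I}\varphi_i=1$ a.e.\ in $U$, and the support of
$\varphi_i$ has distance at least $\ell$ from $\R^n\setminus P^i$. Define
$w:=\sum_{i\in\mathcal I}\varphi_iw_i$.

We have $r^{-\sigma}\int_U|w|^p\leq B$, and the pairs with $|x-y|\geq\ell$
contribute at most $c_\eta B$ to $E(w,U)$. For $|x-y|<\ell$ write $Dw=\xi+\zeta$,
with
\[
\xi:=\sum_i\varphi_i(x)Dw_i(x,y),\qquad\zeta:=\sum_iw_i(y)D\varphi_i(x,y),
\]
where only indices with $x,y\in P^i$ occur. By \eqref{young},
$f(Dw)\leq(1+\eta/3)f(\xi)+c_\eta|\zeta|^p$. If $\dist(x,\Sigma_t)>\theta\ell$,
then $\xi$ is one of the $Dw_i$. Otherwise we use \eqref{growth} and the convexity
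of $|\cdot|^p$. Thus
\[
f(\xi)\leq\big(1+\lambda^2\chi_{\{\dist(x,\Sigma_t)\leq\theta\ell\}}\big)
\sum_{i:\,x,y\in P^i}f(Dw_i).
\]
For fixed $x$, the mean of this characteristic function over $t\in Q_\ell$ is at
most $2n\theta$. Next,
\[
\int_{\R^n}\frac{|D\varphi_i(x,y)|^p}{|x-y|^n}\,dx\leq
\begin{cases}
c\dist(y,\Sigma_t)^{-\sigma}&\text{if }\sigma<1,\\
c\,(\theta\ell)^{-\sigma}&\text{if }\sigma\geq1,
\end{cases}
\]
and in both cases the mean over $t$ is at most $c_\eta r^{-\sigma}$. By bounded
overlap, the mean of $\int|\zeta|^p\,d\nu$ is at most $c_\eta B$. So \eqref{join1}
holds on average over $t$. We fix $t$ for which it holds; in particular
$w\in\Wsp(U)$.

If $\sigma<1$, diffuse measures vanish on hyperplanes, because the characteristic
function of a half-space belongs to $\Wsp_{\rm loc}$. Since $u+w=v_i$ in the
$i$-th tile, \eqref{join2} follows. If $\sigma\geq1$, then at $\mu$-a.e.\ $x\in U$
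the Lebesgue value of $u+w$ is a convex combination of the $\tilde v_i(x)$ with
$x\in P^i$. The value of $W(x,\cdot)$ there does not exceed the largest
$W(x,\tilde v_i(x))$, and \eqref{join2} follows again.
\end{proof}

Apply the lemma with $u\equiv z_i=z$ and $U=Q$, and use \eqref{sandwich}. For
every $m\in\mathscr C$ we get
\begin{equation}\label{subadd}
\gamma(z,Q,\kappa)\leq(1+\eta)^2\sum_{i\in\mathcal I}
\gamma(z,Q^i,\Lambda_\eta r^{-\sigma})\qquad\text{if }\kappa\leq r^{-\sigma}.
\end{equation}

In the next two propositions the $G_j$ are deterministic admissible obstacles with
$m_j\to m$ in $\mathscr C$, and $U$ is bounded, open and Lipschitz. We begin with
the lower bound.

\begin{proposition}\label{lb}
Let $u_j\to u$ in $L^p(U)$ and $S:=\liminf_j\FF_j(u_j,U)<+\infty$. Then
$u\in\Wsp(U)$ and, for every $\Lambda>0$,
\[
E(u,U)+\limsup_{r\to0}\ \sup_{\mathscr Q}\sum_{Q\in\mathscr Q}
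\gamma(u_Q,Q,\Lambda r^{-\sigma})\leq S,
\]
where $\mathscr Q$ ranges over the disjoint families of cubes of side $r$
contained in $U$.
\end{proposition}
\begin{proof}
We may assume that the lower limit is a limit. By Fatou's lemma $u\in\Wsp(U)$.
With $w_j:=u_j-u$, Lemma~\ref{split} gives $E(w_j,U)+G_j(u_j,U)\to S-E(u,U)$.
Testing the cell problems with $u_j$ and using \eqref{young}, we find
\begin{multline*}
\sum_Qm_j(u_Q,Q,\Lambda r^{-\sigma})\leq(1+\delta)E(w_j,U)+G_j(u_j,U)\\
+c_\delta\,o_u(r)+\Lambda r^{-\sigma}\sum_Q\int_Q|u_j-u_Q|^p .
\end{multline*}
Let $j\to+\infty$. By \eqref{sandwich} and \eqref{poincare},
\[
\sum_Q\gamma(u_Q,Q,\Lambda r^{-\sigma})
\leq(1+\delta)\big(S-E(u,U)\big)+(c_\delta+c\Lambda)\,o_u(r).
\]
Now let $r\to0$ and then $\delta\to0$.
\end{proof}

The upper bound reads as follows.

\begin{proposition}\label{ub}
Let $u\in\Wsp(\R^n)$ and $\eta\in(0,1)$. Suppose that for a sequence $r\to0$ there
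are grids \eqref{grid} and points $z_i\in\R^d$ such that
\[
r^{-\sigma}\sum_{i\in\mathcal I}\int_{Q^i}|u-z_i|^p\to0,\qquad
\limsup_{r\to0}\sum_{i\in\mathcal I}\gamma(z_i,Q^i,\Lambda_\eta r^{-\sigma})
\leq S<+\infty .
\]
Then $\Gamma\hbox{-}\limsup_j\FF_j(u,U)\leq E(u,U)+(1+\eta)^2S$.
\end{proposition}
\begin{proof}
We have $\sum_i[u]^p_{Q^i}\leq c\,o_u(r)$. Lemma~\ref{joining}, \eqref{sandwich}
and a diagonal argument provide $r_j\to0$ and $w_j$ with
\[
\limsup_j\Big(E(w_j,U)+r_j^{-\sigma}\int_U|w_j|^p+G_j(u+w_j,U)\Big)\leq(1+\eta)^2S .
\]
Then $w_j\to0$ in $L^p(U)$ with bounded seminorms, and we conclude by
Lemma~\ref{split}.
\end{proof}

The two bounds already describe all deterministic limits. In contrast with
Theorem~\ref{sharp}, the extra term sees $u$ only through its means on
infinitesimal cubes.

\begin{theorem}\label{determ}
Let $G_j$ be admissible obstacles whose measures are concentrated on a fixed
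compact subset of $U$. Along any subsequence for which $(m_j)$ converges in the
compact space $\mathscr C$, the functionals $\FF_j(\cdot,U)$ $\Gamma$-converge to
\[
E(u,U)+\sup_{\Lambda>0}\ \limsup_{r\to0}\ \frac1{r^n}\int_{\{x:\,Q_r(x)\subset U\}}
\gamma\big(u_{Q_r(x)},Q_r(x),\Lambda r^{-\sigma}\big)\,dx .
\]
\end{theorem}
\begin{proof}
The integrand is lower semicontinuous. The normalized integral is the mean, over
the translates of the grid $r\Z^n$, of sums as in Proposition~\ref{lb}. This gives
the lower bound. For the upper bound extend $u$ to $\R^n$ and take $z_i=u_{Q^i}$.
For small $r$, $\gamma$ vanishes on the cubes $Q^i$ not contained in $U$. By
averaging we choose $x_0$ so that the second sum in Proposition~\ref{ub} is at
most $(1+2\eta)^n$ times the normalized integral with $\Lambda=\Lambda_\eta$. Use
\eqref{poincare} for the first sum, and let $\eta\to0$.
\end{proof}

We can now treat random obstacles.

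\begin{proof}[Proof (of Theorem~\ref{main})]
\emph{Step 1: The limit law.} Along a subsequence the laws of $m_j$ converge weakly
to a probability measure $\PP^*$ on $\mathscr C$. Under $\PP^*$ the function
$\gamma$ has three properties.

(a) \emph{The law of $\gamma(z,Q+x,\kappa)$ does not depend on $x\in\R^n$.} Let
$Q'\subset\subset Q$ be rational, and choose a rational $Q''$ with
$Q'+x\subset\subset Q''\subset\subset Q+x$. For large $j$, $Q''$ contains a
translate of $Q'$ by an element of $\e_j\Z^n$. By (Hp 1),
$\EE^*\phi(m(z,Q',\kappa))\leq\EE^*\phi(m(z,Q'',\kappa))$ for every continuous
increasing $\phi:[0,+\infty]\to\R$. Letting $Q'$ increase to $Q$ we get
$\EE^*\phi(\gamma(z,Q,\kappa))\leq\EE^*\phi(\gamma(z,Q+x,\kappa))$, and equality
follows by symmetry.

(b) \emph{The random functions $\gamma(\cdot,Q,\cdot)$ of pairwise disjoint cubes
are independent.} Indeed, by (Hp 2) and induction, finite families of coordinates
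of $m$ whose cubes lie in pairwise disjoint compact sets are independent under
$\PP^*$.

(c) \emph{For all $\Lambda\geq1$ and $\tau>0$,
$r^{-n}\PP^*(\gamma(z,Q_r,\Lambda r^{-\sigma})>\tau)\to0$ as $r\to0$, locally
uniformly in $z$.} For $z=0$ and $\Lambda=1$ this follows from (Hp 3),
monotonicity and weak convergence. In general, \eqref{lip} gives
\[
\gamma(z,Q_r,\Lambda r^{-\sigma})\leq
2^p\Lambda\big(\gamma(0,Q_r,r^{-\sigma})+|z|^pr^{n-\sigma}\big).
\]

For $r=2^{-k}$, $\Lambda\in\N$ and $\tau\in(0,1]$ define
\[
a^\tau_{k,\Lambda}(z):=r^{-n}\,\EE^*\big[\gamma(z,Q_r,\Lambda r^{-\sigma})\wedge\tau\big].
\]
By (c), $a^1_{k,\Lambda}-a^\tau_{k,\Lambda}\to0$ locally uniformly as
$k\to+\infty$. Choose an infinite set $\mathcal K\subset\N$ along which, for every
$\Lambda\in\N$, $a^1_{k,\Lambda}$ $\Gamma$-converges on $\R^d$ to a function
$g_\Lambda$. These functions increase with $\Lambda$. We set
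$g:=\sup_\Lambda g_\Lambda$, which is lower semicontinuous.

\emph{Step 2: A lower estimate for $\gamma$.} Choose $k_l\in\mathcal K$ increasing
so fast that $a^1_{k_l,\Lambda}(z)-a^\tau_{k_l,\Lambda}(z)\leq1/l$ whenever
$|z|,\Lambda\leq l$ and $\tau\geq4^{-l}/l$. Put $r_l:=2^{-k_l}$. We claim that
$\PP^*$-a.s., for every dyadic cube $R$ of side at most $1$, every $\Lambda\in\N$
and every $u\in\Wsp(R)$,
\begin{equation}\label{I}
\liminf_l\sum_{Q\subset R}\gamma(u_Q,Q,\Lambda r_l^{-\sigma})\geq\int_Rg_\Lambda(u)\,dx ,
\end{equation}
where $Q$ runs over the dyadic cubes of side $r_l$.

Fix $R$, $\Lambda$, $A\in\N$, a rational $\delta\in(0,1)$, and $u^0$ in a countable
dense subset of $\Wsp(R)$. Rescale $R$ to the unit cube. By (b) and \eqref{lip},
Theorem~\ref{lln} applies to
\[
Y_Q(z):=r_l^{-n}\gamma(u^0_Q+z,Q,\Lambda r_l^{-\sigma}),\qquad
L:=\Lambda^{1/p}|R|^{-s/n},\qquad\tau:=4^{-l}.
\]
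By (a) and the Borel--Cantelli lemma, $\PP^*$-a.s.\ for all large $l$ we have
\[
\sum_{Q\subset R}\gamma(u_Q,Q,\Lambda r_l^{-\sigma})\geq
\sum_{Q\subset R}|Q|\,\big(a^{4^{-l}|R|}_{k_l,\Lambda}(u_Q)\wedge A\big)
-\delta-c2^{-l}
\]
for all $u$ in a ball centred at $u^0$, whose radius does not depend on $u^0$ or
$l$. As $u^0$ varies these balls cover $\Wsp(R)$. The dyadic means of $u$ converge
to $u$ a.e. So, by the liminf inequality on $\R^d$ and Fatou's lemma, the left-hand
side of \eqref{I} is at least $\int_R(g_\Lambda(u)\wedge A)-\delta$. Only countably
many parameters are involved, and the claim follows.

\emph{Step 3: An upper estimate for $\gamma$.} We claim that $\PP^*$-a.s.
\begin{equation}\label{II}
\gamma(z,Q,\kappa)\leq g(z)|Q|\qquad\text{for all }z,Q,\kappa .
\end{equation}
Fix $Q$, $\kappa$, $\eta$, and $z$ with $g(z)<+\infty$. Let $\Lambda=\Lambda_\eta$,
and choose $z_k\to z$ with $a^1_{k,\Lambda}(z_k)\to g_\Lambda(z)$ along
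$\mathcal K$. Consider the grid \eqref{grid} with $r=2^{-k}$ and $U=Q$, and put
$X_i:=\gamma(z_k,Q^i,\Lambda r^{-\sigma})$. We have
$r^n\#\mathcal I\to(1+2\eta)^n|Q|$.

Let $\tau\in(0,1)$. By (a) and (c), all the $X_i$ are at most $\tau$ with
probability tending to $1$. The sum $\sum_i(X_i\wedge\tau)$ has mean at most
$(1+2\eta)^ng(z)|Q|+o(1)$. Each $Q^i$ meets at most $5^n$ cubes of the grid, so by
(b) the variance of this sum is at most $5^n\tau$ times its mean. We apply
\eqref{subadd} at $z_k$, \eqref{lip} and Chebyshev's inequality, and let
$k\to+\infty$, $\tau\to0$, $\eta\to0$ in this order. This proves the inequality in
\eqref{II} almost surely for the given $z,Q,\kappa$.

It therefore holds simultaneously for all rational $Q$ and $\kappa$, and for a
countable set of points $z$ such that the pairs $(z,g(z))$ are dense in the graph
of $g$ over $\{g<+\infty\}$. Monotonicity and \eqref{lip} give \eqref{II}.

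\emph{Step 4: If admissible obstacles satisfy $m_j\to m$, and $m$ satisfies
\eqref{I} and \eqref{II}, then $\FF_j(\cdot,U)$ $\Gamma$-converges to \eqref{limit}.}
For the liminf inequality, apply Proposition~\ref{lb} and \eqref{I} on finitely many
disjoint dyadic cubes $R\subset U$. Then exhaust $U$ and let $\Lambda\to+\infty$.

For the limsup inequality let $\FF(u,U)<+\infty$, and extend $u$ to $\Wsp(\R^n)$.
Since $U$ is Lipschitz, there is a smooth compactly supported field $X$ such that
$T_t:=\mathrm{id}+tX$ maps $\overline U$ into $U$ for small $t>0$. As $t\to0$ we
have $u\circ T_t\to u$ in $\Wsp$ and
$\int_Ug(u\circ T_t)\leq(1+o(1))\int_Ug(u)$. By the lower semicontinuity of the
upper $\Gamma$-limit, we may thus assume that $g(u)$ is integrable in a
neighbourhood of $\overline U$.

Fix $\eta$. For small $r$ choose $x_0$, by averaging, so that
\[
\sum_{i\in\mathcal I}\int_{Q^i}g(u)\leq(1+2\eta)^n\int_Ug(u)+o(1).
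\]
Let $b_r:=(r+o_u(r))^{-1/2}$. Take $z_i:=u(y_i)$, where $y_i\in Q^i$ is a point at
which the function
\[
y\mapsto r^ng(u(y))+b_rr^{-\sigma}\int_{Q^i}|u-u(y)|^p\,dx
\]
does not exceed its mean on $Q^i$. By \eqref{poincare}, the sum of these means is at
most $(1+2\eta)^n\int_Ug(u)+o(1)$. Since $b_r\to+\infty$ and \eqref{II} holds,
Proposition~\ref{ub} applies with $S=(1+2\eta)^n\int_Ug(u)$. Now let $\eta\to0$.

\emph{Step 5: Conclusion.} Every $m\in\mathscr C$ is the limit of the cell energies
of some sequence of admissible obstacles. If $m$ satisfies \eqref{I} and \eqref{II},
Step 4 with $U=Q$ and the convergence of minima give
\[
m(z,Q,\kappa)=\min_v\Big\{\FF(v,Q)+\kappa\int_Q|v-z|^p\Big\}
=|Q|\min_{\zeta\in\R^d}\big(g(\zeta)+\kappa|\zeta-z|^p\big).
\]
Hence $\PP^*$ is the Dirac mass at a single $m$, which satisfies \eqref{I} and
\eqref{II}. So $m_j\to m$ in probability, and almost surely along a further
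subsequence. Step 4 now yields the $\Gamma$-convergence. The last formula and the
lower semicontinuity of $g$ yield \eqref{formula}.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{minima})]
If $u_j\to u$ in $L^p(U)$ with bounded seminorms, then by Lemma~\ref{split}
$E(u_j,U)-E(u_j-\psi,U)\to E(u,U)-E(u-\psi,U)$. Thus $E(u,U)+G_j(u-\psi,U)$
$\Gamma$-converges to $E(u,U)+\int_Ug(u-\psi)$. The remaining term is continuous and
makes the functionals equi-coercive.
\end{proof}

\section{The Error Estimate}\label{sec-rate}

We work under the hypotheses of Theorem~\ref{rate}. All competitors take values in
the closed unit ball $\mathbb B$ of $\R^d$. By enlarging $c$ we may assume that $\e$
is small. Set
\[
\beta:=\frac{(n-2\sigma)\wedge(1-\sigma)}{2n+3},\qquad r:=2^{-8K},
\]
where $K$ is the largest integer for which $r\geq\e^\beta$.

\subsection{The effective density}
For a cube $Q$ of side $\rho$ let $k_Q(x):=\int_{\R^n\setminus Q}|x-y|^{-n-\sigma}dy$.
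On $Q$ we have $\rho^{-\sigma}/c\leq k_Q\leq c\dist(\cdot,\partial Q)^{-\sigma}$, and
so $\int_Qk_Q\leq c\rho^{n-\sigma}$. If cubes $Q'$ tile $Q$, use
$|w(x)-w(y)|^p\leq2^{p-1}(|w(x)|^p+|w(y)|^p)$ for $x,y$ in different tiles to get
\begin{equation}\label{tile}
[w]_Q^p+2^p\int_Q|w|^pk_Q\leq\sum_{Q'}\Big([w]_{Q'}^p+2^p\int_{Q'}|w|^pk_{Q'}\Big).
\end{equation}
A \emph{lattice cube} is a cube with vertices in $\e\Z^n$. For such a cube and
$z\in\mathbb B$ define
\[
b(z,Q):=\frac1{|Q|}\inf_v\Big\{[v]_Q^p+2^p\int_Q|v-z|^pk_Q+G(v,Q)\Big\}.
\]
Recall that $G$ does not charge hyperplanes. By \eqref{tile} and (Hp 4),
$b\leq c\e^{-\sigma}$, and $\bar b_\rho(z):=\EE\,b(z,(0,\rho)^n)$ is non-increasing
along the dyadic numbers $\rho\geq\e$. We set
\begin{equation}\label{geps}
g_\e:=\bar b_r\ \text{ on }\mathbb B,\qquad g_\e:=+\infty\ \text{ elsewhere}.
\end{equation}

\begin{lemma}\label{conc}
With probability at least $1-c\exp(-\e^{-\beta/2})$ we have
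$|b(z,Q)-\bar b_\rho(z)|\leq cr$ for all $z\in\mathbb B$ and all lattice cubes
$Q\subset U$ of dyadic side $\rho\in[r^2,r]$.
\end{lemma}
\begin{proof}
If the obstacle is changed in one cell $q\subset Q$, redefine a competitor on $q$ as
an almost minimizer of the problem in (Hp 4). As all functions are bounded by $1$ and
$k_Q\leq k_q$ on $q$, this costs at most
$(M+1)\e^{n-\sigma}+c\int_qk_q\leq c\e^{n-\sigma}$. So $b(z,Q)$ is a function of
$(\rho/\e)^n$ independent variables, each of which changes it by at most
$c\e^{n-\sigma}\rho^{-n}$. McDiarmid's inequality \cite{McD} gives
\[
\PP\big(|b(z,Q)-\bar b_\rho(z)|>r\big)
\leq2\exp\big(-r^2\rho^n\e^{2\sigma-n}/c\big)\leq2\exp\big(-1/(cr)\big).
\]
The function $b(\cdot,Q)$ has Lipschitz constant at most $c\rho^{-\sigma}\leq cr^{-2}$.
We conclude by a union bound over the cubes and over an $r^3$-net of $\mathbb B$,
which involves at most $\e^{-c}$ events.
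\end{proof}

\subsection{Coarsening and choice of the scales}
For $v\in\Wsp(U)$ let $I_v(a,a')$ be the integral of $|Dv|^p\,d\nu$ over the pairs in
$U\times U$ with $a<|x-y|\leq a'$. The energy near the scale $\rho$ is
\[
H_v(\rho):=\int_{U\times U}\Big(\frac{|x-y|}\rho\wedge\frac\rho{|x-y|}\Big)^s|Dv|^p\,d\nu .
\]
In this subsection constants depend only on $n,s,p$, unless otherwise stated. Clearly
\begin{equation}\label{near}
I_v(\rho,\sqrt n\rho)+\rho^{-n-\sigma}
\iint_{\{x,y\in U:\,|x-y|\leq2\sqrt n\rho\}}|v(x)-v(y)|^p\,dx\,dy\leq cH_v(\rho).
\end{equation}

\begin{lemma}\label{coarse}
Let $V\subset U$ be a cube tiled by cubes $P$ of side $\rho$, let $v\in\Wsp(U)$, and
let $\phi:V\to\mathbb B$ be measurable. There is $u:V\to\mathbb B$, constant on each
$P$, such that
\[
[u]_V^p+\int_Vg_\e(u)+\rho^{-\sigma}\int_V|u-v|^p
\leq I_v(\rho,\infty)+\int_Vg_\e(\phi)+cH_v(\rho)+c\rho^{-\sigma}\int_V|\phi-v|^p .
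\]
\end{lemma}
\begin{proof}
We first show that every $u$ which is constant on each $P$ satisfies
\begin{equation}\label{step}
[u]_V^p\leq I_v(\rho,\infty)+c_0H_v(\rho)+c_0\rho^{-\sigma}\int_V|u-v|^p .
\end{equation}
The pairs with $|x-y|\leq\rho$ contribute at most $c\rho^{n-\sigma}\sum|u_P-u_{P'}|^p$,
the sum being over touching cubes. We bound $|u_P-u_{P'}|^p$ by a constant times
\[
\fint_P|u-v|^p+\fint_{P'}|u-v|^p+\fint_P\fint_{P'}|v(x)-v(y)|^p\,dx\,dy
\]
and use \eqref{near}. For $|x-y|>\rho$ we use, with $\delta=(\rho/|x-y|)^s$,
\[
|u(x)-u(y)|^p\leq(1+\delta)|v(x)-v(y)|^p+c\delta^{1-p}\big(|u-v|^p(x)+|u-v|^p(y)\big).
\]
Since $\int_{|y|>\rho}(|y|/\rho)^{\sigma-s}|y|^{-n-\sigma}dy=c\rho^{-\sigma}$, this
proves \eqref{step}.

Now take $u:=\phi(y_P)$ on $P$, where $y_P\in P$ is a point at which
\[
y\mapsto|P|\,g_\e(\phi(y))+(c_0+1)\rho^{-\sigma}\int_P|\phi(y)-v|^p\,dx
\]
does not exceed its mean on $P$. By \eqref{near} the sum of these means is at most
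$\int_Vg_\e(\phi)+c\rho^{-\sigma}\int_V|\phi-v|^p+cH_v(\rho)$.
\end{proof}

Among $K$ dyadic scales there is always one with $H_v(\rho)\leq c[v]_U^p/K$, but this
would only give a logarithmic rate. The next lemma provides the exponential gain.

\begin{lemma}\label{scales}
For every $C\geq1$ there are $\vartheta,c>0$, depending only on $C$ and $s$, with the
following property. For all $v\in\Wsp(U)$, $\rho_0>0$ and $K\in\N$ there is
$k\in\{0,\dots,K\}$ such that $\rho_1:=2^{-k}\rho_0$ and $\rho_2:=2^k\rho_0$ satisfy
\[
C\big(H_v(\rho_1)+H_v(\rho_2)\big)\leq I_v(\rho_1,\rho_2)+c\,2^{-\vartheta K}[v]_U^p .
\]
\end{lemma}
\begin{proof}
For $l\geq0$ let $e_l$ be the part of $[v]_U^p$ due to the pairs with
$l\leq|\log_2(|x-y|/\rho_0)|<l+1$. For each $k$,
\[
C\big(H_v(\rho_1)+H_v(\rho_2)\big)-I_v(\rho_1,\rho_2)
\leq d_k:=4C\sum_l2^{-s|l-k|}e_l-\sum_{l<k}e_l .
\]
If $1<q\leq2^{s/2}$, then for every $l\geq0$
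\[
\sum_{k=0}^Kq^{-k}2^{-s|l-k|}\leq c_sq^{-l},\qquad
\sum_{l<k\leq K}q^{-k}\geq\frac{q^{-l}-q^{-K}}{q-1},
\]
where $c_s:=\sum_{i\in\Z}2^{-s|i|/2}$. Choose $q$ so that in addition
$4Cc_s(q-1)\leq1$. Then $\sum_{k=0}^Kq^{-k}d_k\leq q^{-K}[v]_U^p/(q-1)$. As
$\sum_kq^{-k}\geq1$, some $d_k$ obeys the same bound.
\end{proof}

\subsection{Proof of Theorem~\ref{rate}}
We argue on the event of Lemma~\ref{conc}.

\emph{Step 1: From $\FF_\e$ to $\FF_\e^{\hom}$.} Let $\FF_\e(v)<+\infty$, and let
$\rho_1\leq\rho_2$ be dyadic numbers in $[r^2,r]$. For $t\in\e\Z^n\cap[0,\rho_1)^n$ the
cube $V:=t+(0,1-\rho_2)^n$ lies in $U$. Tile it by lattice cubes $Q$ of side $\rho_1$,
and put $\phi:=v_Q$ on $Q$. We have
$g_\e(v_Q)\leq\bar b_{\rho_1}(v_Q)\leq b(v_Q,Q)+cr$. Testing $b(v_Q,Q)$ with $v$ gives
\begin{equation}\label{test}
\int_Vg_\e(\phi)\leq I_v(0,\sqrt n\rho_1)+G(v,U)+2^p\sum_Q\int_Q|v-v_Q|^pk_Q+cr .
\end{equation}
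For $x\in Q$ we have
\[
|v(x)-v_Q|^p\leq\psi(x):=\rho_1^{-n}\int_{\{y\in U:\,|x-y|\leq\sqrt n\rho_1\}}
|v(x)-v(y)|^p\,dy .
\]
The function $\psi$ does not depend on $t$. It satisfies $\psi\leq c$ and, by
\eqref{near}, $\int_U\psi\leq c\rho_1^\sigma H_v(\rho_1)$. Moreover
$k_Q(x)\leq c\sum_{i=1}^n\dist(x_i,t_i+\rho_1\Z)^{-\sigma}$. Since $\sigma<1$, the mean
of this expression over $t$ is at most
\[
c\rho_1^{-\sigma}+c\,\frac\e{\rho_1}\sum_{i=1}^n\dist(x_i,\e\Z)^{-\sigma}.
\]
So we can fix $t$ for which the sum in \eqref{test} is at most
$cH_v(\rho_1)+c\e^{1-\sigma}/\rho_1\leq cH_v(\rho_1)+cr$.

Note also that $\rho_2^{-\sigma}\int_V|\phi-v|^p\leq cH_v(\rho_1)$. Hence
Lemma~\ref{coarse} with $\rho=\rho_2$, \eqref{test} and \eqref{near} give a function
$u'$ on $V$ with
\begin{multline*}
[u']_V^p+\int_Vg_\e(u')+\rho_2^{-\sigma}\int_V|u'-v|^p\\
\leq\FF_\e(v)-I_v(\rho_1,\rho_2)+C\big(H_v(\rho_1)+H_v(\rho_2)\big)+cr ,
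\end{multline*}
where $C$ depends only on $n,s,p$. We choose $\rho_1,\rho_2$ by Lemma~\ref{scales} with
$\rho_0=2^{-12K}$. They lie in $[r^2,r]$, and the right-hand side is at most
$(1+c2^{-\vartheta K})\FF_\e(v)+cr$.

Finally let $T(x):=t+(1-\rho_2)x$, which maps $U$ onto $V$, and let $u:=u'\circ T$. The
change of variables multiplies each term on the left by at most $1+cr$. Since
$|T(x)-x|\leq\sqrt n\rho_2$, comparing $v(x)$ and $v(T(x))$ with $v(y)$ and averaging
over $y\in U$ with $|y-x|<\rho_2$ gives $\int_U|v\circ T-v|^p\leq c\rho_2^\sigma[v]_U^p$.
Altogether,
\begin{equation}\label{half1}
\begin{gathered}
\FF_\e^{\hom}(u)\leq(1+c2^{-\vartheta K}+cr)\FF_\e(v)+cr,\\
\int_U|u-v|^p\leq cr^\sigma\big(\FF_\e(v)+1\big).
\end{gathered}
\end{equation}

\emph{Step 2: From $\FF_\e^{\hom}$ to $\FF_\e$.} Let $\FF_\e^{\hom}(u)<+\infty$. Apply
Lemma~\ref{scales} to $u$, with $\rho_0=2^{-3K}$ and with the constant of
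Lemma~\ref{coarse}, and let $\rho:=\rho_2\in[r^{1/2},r^{1/4}]$. Lemma~\ref{coarse} with
$V=U$ and $\phi=v=u$ gives $\bar u$, constant on the dyadic cubes of side $\rho$, such that
\[
[\bar u]_U^p+\int_Ug_\e(\bar u)+\rho^{-\sigma}\int_U|\bar u-u|^p
\leq(1+c2^{-\vartheta K})\FF_\e^{\hom}(u).
\]
On each dyadic cube $Q\subset U$ of side $r$ let $v$ realize $b(\bar u_Q,Q)$ up to an
error $r$, and put $w:=v-\bar u$. By Lemma~\ref{conc}, \eqref{tile} and the lower bound
on $k_Q$,
\[
[w]_U^p+G(v,U)\leq B:=\int_Ug_\e(\bar u)+cr,\qquad\int_U|w|^p\leq cr^\sigma B .
\]
The energies of $\bar u$ and $w$ lie at different scales. Indeed, let $\ell:=r^{3/4}$.
Then $I_w(\ell,\infty)\leq c\ell^{-\sigma}\int_U|w|^p\leq cr^{\sigma/4}B$. If $P\neq P'$
are touching cubes of side $\rho$, the integral of $|x-y|^{-n-\sigma}$ over $P\times P'$
is at least $\rho^{n-\sigma}/c$, while its part with $|x-y|\leq\ell$ is at most
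$c\rho^{n-1}\ell^{1-\sigma}$. Hence
\[
I_{\bar u}(0,\ell)\leq c(\ell/\rho)^{1-\sigma}[\bar u]_U^p\leq cr^{(1-\sigma)/4}[\bar u]_U^p .
\]
We apply Minkowski's inequality separately on $\{|x-y|\leq\ell\}$ and on its complement.
With $\vartheta':=(\sigma\wedge(1-\sigma))/(4p)$ this yields
\[
[v]_U^p\leq[\bar u]_U^p+[w]_U^p+cr^{\vartheta'}\big([\bar u]_U^p+B\big).
\]
Therefore
\begin{equation}\label{half2}
\begin{gathered}
\FF_\e(v)\leq(1+c2^{-\vartheta K}+cr^{\vartheta'})\FF_\e^{\hom}(u)+cr,\\
\int_U|u-v|^p\leq cr^{\sigma/4}\big(\FF_\e^{\hom}(u)+1\big).
\end{gathered}
\end{equation}
Since $2^{-8K}=r\leq2^8\e^\beta$, estimates \eqref{half1} and \eqref{half2} imply
\eqref{error} and its converse for a small $\alpha=\alpha(n,s,p)$. \qed

\section{Non-convex Obstacles for $sp\geq1$}\label{counter}

In this section $\sigma\geq1$, so that $p>1$. The obstacles have the form
\eqref{obstacle} with $\mu$ the Lebesgue measure, and $\min\emptyset=+\infty$. Both
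constructions rest on the fact that jumps now have infinite energy.

\begin{lemma}\label{rigid}
Let $B$ be a ball, and let $\phi_k$ be countably many Lipschitz maps with
$|\phi_k-\phi_l|\geq\delta>0$ on $B$ for $k\neq l$. If $v\in\Wsp(B)$ and
$v(x)\in\{\phi_k(x)\}_k$ a.e., then $v=\phi_k$ a.e.\ for a single $k$.
\end{lemma}
\begin{proof}
The characteristic function of $\{v\neq\phi_k\}$ equals $(|v-\phi_k|/\delta)\wedge1$, so
its $\Wsp(B)$ seminorm is finite. Since $\sigma\geq1$, it is constant (see \cite{Br}).
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{sharp})]
(i) Let $\mathscr L_j$ be the set of affine maps $\ell(x)=Ax+b$ with
$A\in j^{-1}\Z^{d\times n}$, $|A|\leq j$ and $b\in j^{-2}\Z^d$. Put
\[
W_j(x,z):=\min\{h(\nabla\ell):\ell\in\mathscr L_j,\ \ell(x)=z\}.
\]
This function is $j^{-1}\Z^n$-periodic in $x$, and $W_j(\cdot,0)\leq h(0)$. Thus
(Hp 1)--(Hp 3) hold.

Only finitely many non-zero differences of elements of $\mathscr L_j$ take a value of
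norm at most $1$ in $\overline U$. Their zeros are contained in a finite union $Z$ of
hyperplanes. Let $\FF_j(v,U)<+\infty$. By Lemma~\ref{rigid}, $v$ coincides with one
element of $\mathscr L_j$ on each component of $U\setminus Z$. By the same lemma, at a
point of $U$ lying on exactly one of the hyperplanes the affine maps on the two sides
agree. So $v$ is locally Lipschitz, with a uniform constant, along almost every line
parallel to an axis. Hence $v\in W^{1,p}(U)$ and $G_j(v,U)=\int_Uh(\nabla v)$. The liminf
inequality follows from the coercivity of $h$, the weak lower semicontinuity of
quasiconvex integrals \cite{AF}, and Fatou's lemma for $E$.

By density it suffices to prove the limsup inequality for $u\in C_c^\infty(\R^n)$. Round
the values of $u$ on $j^{-1}\Z^n$ to $j^{-2}\Z^d$, and let $u_j$ be their piecewise affine
interpolation on the Kuhn triangulation. For large $j$ all the pieces belong to
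$\mathscr L_j$. Moreover $u_j\to u$ in $W^{1,\infty}$, so the energies converge.

(ii) If $\Phi=+\infty$ on $\Wsp(U)$, take $W_j=+\infty$. Otherwise choose $u_k$ such that
the pairs $(u_k,\Phi(u_k))$ are dense in the graph of $\Phi$ over
$\Wsp(U)\cap\{\Phi<+\infty\}$, for the topology of $\Wsp(U)\times\R$. For $k\leq j$ take
$u_{k,j}\in C^\infty(\R^n)$ with $\|u_{k,j}-u_k\|_{\Wsp(U)}<1/j$. By Sard's theorem, after
adding small constants we may assume that $0$ is a regular value of $u_{k,j}-u_{l,j}$ for
$k\neq l$. The set where two of these maps agree is then a finite union of closed
submanifolds of codimension $d\geq2$, which does not disconnect $U$. Put
\[
W_j(x,z):=\min\{\Phi(u_k)/|U|:k\leq j,\ u_{k,j}(x)=z\}.
\]
By Lemma~\ref{rigid}, $\FF_j(\cdot,U)$ is finite only at the maps $u_{k,j}$, where it equals
$E(u_{k,j},U)+\Phi(u_k)$. If $u_{k_j,j}\to u$ in $L^p(U)$, then also $u_{k_j}\to u$, and the
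liminf inequality follows from the lower semicontinuity of $E$ and $\Phi$. The limsup
inequality is clear at each $u_k$, and it extends to all $u$ by density.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi, N. Fusco, \emph{Semicontinuity problems in the calculus of
variations}, Arch. Rational Mech. Anal. 86 (1984).

\bibitem{AH} D.R. Adams, L.I. Hedberg, \emph{Function Spaces and Potential Theory},
Springer, 1996.

\bibitem{AB} N. Ansini, A. Braides, \emph{Asymptotic analysis of periodically-perforated
nonlinear media}, J. Math. Pures Appl. 81 (2002).

\bibitem{AS} S.N. Armstrong, C.K. Smart, \emph{Quantitative stochastic homogenization of
convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem{Ba} M. Balzano, \emph{Random relaxed Dirichlet problems}, Ann. Mat. Pura Appl.
153 (1988).

\bibitem{BS} M.Sh. Birman, M.Z. Solomyak, \emph{Piecewise-polynomial approximations of
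functions of the classes $W_p^\alpha$}, Mat. Sb. 73 (1967).

\bibitem{BFM} G. Bouchitt\'e, I. Fonseca, L. Mascarenhas, \emph{A global method for
relaxation}, Arch. Rational Mech. Anal. 145 (1998).

\bibitem{Br} H. Brezis, \emph{How to recognize constant functions. Connections with Sobolev
spaces}, Russian Math. Surveys 57 (2002).

\bibitem{BL} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of functions
and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983).

\bibitem{CM} L.A. Caffarelli, A. Mellet, \emph{Random homogenization of fractional obstacle
problems}, Netw. Heterog. Media 3 (2008).

\bibitem{CiMu} D. Cioranescu, F. Murat, \emph{Un terme \'etrange venu d'ailleurs}, Coll\`ege
de France Seminar, Vols. II and III, Pitman, 1982.

\bibitem{DM1} G. Dal Maso, \emph{Asymptotic behaviour of minimum problems with bilateral
obstacles}, Ann. Mat. Pura Appl. 129 (1981).

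\bibitem{DM} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.

\bibitem{DDV} G. Dal Maso, A. Defranceschi, E. Vitali, \emph{Integral representation for a
class of $C^1$-convex functionals}, J. Math. Pures Appl. 73 (1994).

\bibitem{DMM} G. Dal Maso, L. Modica, \emph{Nonlinear stochastic homogenization}, Ann. Mat.
Pura Appl. 144 (1986).

\bibitem{DFZ} F. Deangelis, M. Focardi, C.I. Zeppieri, \emph{Stochastic homogenization of
fractional obstacle problems}, arXiv:2604.09896.

\bibitem{DDL} E. De Giorgi, G. Dal Maso, P. Longo, \emph{$\Gamma$-limiti di ostacoli}, Atti
Accad. Naz. Lincei Rend. 68 (1980).

\bibitem{ET} D.E. Edmunds, H. Triebel, \emph{Function Spaces, Entropy Numbers, Differential
Operators}, Cambridge Univ. Press, 1996.

\bibitem{F1} M. Focardi, \emph{Homogenization of random fractional obstacle problems via
$\Gamma$-convergence}, Comm. Partial Differential Equations 34 (2009).

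\bibitem{F2} M. Focardi, \emph{Aperiodic fractional obstacle problems}, Adv. Math. 225 (2010).

\bibitem{F3} M. Focardi, \emph{Vector-valued obstacle problems for non-local energies},
Discrete Contin. Dyn. Syst. Ser. B 17 (2012).

\bibitem{GM} A. Garroni, S. M\"uller, \emph{$\Gamma$-limit of a phase-field model of
dislocations}, SIAM J. Math. Anal. 36 (2005).

\bibitem{GHV} A. Giunti, R. H\"ofer, J.J.L. Vel\'azquez, \emph{Homogenization for the Poisson
equation in randomly perforated domains under minimal assumptions on the size of the holes},
Comm. Partial Differential Equations 43 (2018).

\bibitem{MK} V.A. Marchenko, E.Ya. Khruslov, \emph{Boundary Value Problems in Domains with
Fine-Grained Boundary}, Naukova Dumka, 1974.

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, in: Surveys in
Combinatorics, Cambridge Univ. Press, 1989.

\bibitem{NSV} S. Neukamm, M. Sch\"affner, M. Varga, \emph{Quantitative stochastic
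homogenization of nonlinearly elastic, random laminates}, arXiv:2106.08585.

\bibitem{RT} J. Rauch, M. Taylor, \emph{Potential and scattering theory on wildly perturbed
domains}, J. Funct. Anal. 18 (1975).

\bibitem{SV} O. Savin, E. Valdinoci, \emph{$\Gamma$-convergence for nonlocal phase
transitions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012).

\bibitem{SZZ} L. Scardia, K. Zemas, C.I. Zeppieri, \emph{Homogenisation of nonlinear Dirichlet
problems in randomly perforated domains under minimal assumptions on the size of
perforations}, Probab. Theory Related Fields (2025).

\bibitem{W} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems},
Manuscripta Math. 5 (1971).

\end{thebibliography}

\end{document}
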